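\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Degree that Forces a Given Tree\\ in a Graph with One Vertex of High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which minimum degree forces a given tree $T$ with $m$ edges in all graphs of maximum degree at least $m$. For large trees in which no ball of radius $3$ holds more than $cm$ vertices, we show that the answer is an explicit parameter $t(T)$, whenever $t(T)\ge(\frac12+\eps)m$. For these trees, this is a sharp, tree-by-tree form of a conjecture of Havet, Reed, Stein and Wood. The host graph is arbitrary.

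We also prove that minimum degree $(\frac12+\eps)n$ and one universal vertex force all spanning trees of maximum degree at most $cn$, and that boundedly many universal vertices force all spanning trees.
\end{abstract}

\section{Introduction}

A greedy argument finds every tree with $m$ edges in every graph of minimum degree $m$. Several well-known statements ask for less. The Erd\H os--S\'os conjecture, proved in 2026 (see~\cite{RiSc}), uses the average degree. The Loebl--Koml\'os--S\'os conjecture, proved approximately in~\cite{LKS}, uses the median degree. For spanning trees, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} showed that minimum degree $(\frac12+\eps)n$ is enough if the tree has maximum degree at most $cn/\log n$, and that the logarithm is needed.

In a host graph of arbitrary order, a minimum degree below $m$ is of no use by itself, because all components may be too small. The following conjecture says that a single vertex of degree $m$ repairs this.

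\begin{conjecture}[Havet, Reed, Stein and Wood~\cite{HRSW}]\label{conj}
Every graph $G$ with $\delta(G)\ge\lfloor\frac{2m}3\rfloor$ and $\Delta(G)\ge m$ contains all trees with $m$ edges.
\end{conjecture}

Reed and Stein~\cite{RS1,RS2} proved this for large $m$ when $G$ has $m+1$ vertices. Besomi, Pavez-Sign\'e and Stein~\cite{BPS1} proved an approximate version for dense host graphs and trees with $\Delta(T)\le m^{1/49}$, and they proposed other combinations of minimum and maximum degree in~\cite{BPS1,BPS2}. Building on~\cite{Pok}, Pokrovskiy, Versteegen and Williams~\cite{PVW} proved Conjecture~\ref{conj} for large trees of bounded maximum degree in arbitrary host graphs. Their theorem is the closest earlier work.

The known examples for the value $\frac{2m}3$ use trees with three branches of equal size. We determine the correct value tree by tree. For a tree $T$ with $m$ edges, define the following.
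\begin{itemize}
\item $s(T)$ is the least $s$ such that, for some vertex $z$, the components of $T-z$ can be divided into two groups with at most $s$ vertices each.
\item $r(T)$ is the least $r$ such that, for some vertex $z$, the forest $T-z$ has a proper $2$-colouring with at most $r$ vertices of each colour.
\item $t(T):=\max\{s(T),\,r(T)+1\}$.
\end{itemize}
Add a universal vertex to two disjoint copies of $K_{s(T)-1}$, or to $K_{r(T)-1,r(T)-1}$. These are the two constructions from~\cite{HRSW}, and neither contains $T$. If $t(T)\ge\frac m2+2$, one of them has minimum degree $t(T)-1$ and maximum degree at least $m$. Our main result says that nothing does better. Call $T$ \emph{$c$-thin} if at most $cm$ vertices lie within distance $3$ of any one vertex. Large trees with $\Delta(T)\le\frac12(cm)^{1/3}$ are $c$-thin, and so are some trees of linear maximum degree.

\begin{theorem}\label{main}
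For every $\eps>0$ there are $c>0$ and $m_0$ such that the following holds for every $c$-thin tree $T$ with $m\ge m_0$ edges. Every graph $G$ with
$$\delta(G)\ge\max\{t(T),(\tfrac12+\eps)m\}\quad\text{and}\quad\Delta(G)\ge m$$
contains $T$.
\end{theorem}

So $t(T)$ is the exact threshold whenever it is at least $(\frac12+\eps)m$. Thin trees satisfy $t(T)\le\lfloor\frac{2m}3\rfloor$ (see Section~\ref{bound}), so Theorem~\ref{main} contains the theorem from~\cite{PVW} mentioned above.

The same phenomenon governs every other combination of the two degrees. Call a graph \emph{standard} if it consists of a vertex $x'$ and at most two further disjoint graphs. Each of these is either a clique, fully joined to $x'$, or a complete bipartite graph, with one or both sides fully joined to $x'$.

\begin{theorem}\label{standard}
For every $\eps>0$ there are $c>0$ and $m_0$ such that the following holds for every $c$-thin tree $T$ with $m\ge m_0$ edges. If $\delta(G)\ge(\frac12+\eps)m$ and $T\not\subseteq G$, then there is a standard graph $G'$ with $T\not\subseteq G'$, $\delta(G')\ge\delta(G)-\eps m$ and $\Delta(G')\ge\Delta(G)-\eps m$.
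\end{theorem}

Up to an error of $\eps m$, this reduces the problem of finding all pairs $(\delta,\Delta)$ with $\delta>\frac m2$ that force a given thin tree to a packing problem for the components of $T-z$.

In the spanning setting of~\cite{RS1,RS2} we do not need thinness, and we can lower the minimum degree from $\frac{2n}3$ to the Dirac threshold.

\begin{theorem}\label{dirac}
For every $\eps>0$ there are $c,C>0$ and $n_0$ such that the following holds for every graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(\frac12+\eps)n$.
\begin{enumerate}[(i)]
\item If $G$ has a universal vertex, it contains every $n$-vertex tree of maximum degree at most $cn$.
\item If $G$ has $C$ universal vertices, it contains every $n$-vertex tree.
\end{enumerate}
\end{theorem}

Thus one universal vertex removes the logarithm from the theorem of~\cite{KSS}, and boundedly many remove the degree restriction altogether. The constant $\frac12$ is best possible, already for paths.

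We do not prove Conjecture~\ref{conj} for all trees. We believe that Theorem~\ref{main} holds without thinness, which would also give $C=1$ in Theorem~\ref{dirac}, but our argument does not reach this.

All three theorems follow from four lemmas. The next section states the lemmas and deduces the theorems, and the remaining sections prove the lemmas.

\section{Proof of the theorems}

Throughout, $\eps\le\frac1{100}$ and $m$ is large. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and we omit rounding where it is irrelevant. A \emph{centroid} of $T$ is a vertex $z$ such that all components of $T-z$ have at most $\frac{m+1}2$ vertices.

\subsection{Idea of the proof}

Let $x$ be a vertex of maximum degree in a graph $G$ that does not contain $T$. We first show that the part of $G$ around $x$ is dense. Otherwise, $x$ or a nearby vertex has access to many regions that are far from each other, and each component of $T$ minus a centroid fits into a region of its own. We then apply the regularity lemma, and find that almost all neighbours of $x$ lie in nearly isolated pieces of $G$, each of which is small, or bipartite with small sides.

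If $x$ sees two pieces, we use $s(T)$. If it sees both sides of one bipartite piece, we use $r(T)$. Otherwise, one side of one piece has about $m$ vertices, and we fill it completely by absorption.

\subsection{Four auxiliary lemmas}

\begin{definition}[piece, Dirac pair]
Let $Q,K\subseteq V(G)\setminus\{x\}$ be nonempty sets, called \emph{sides}, which are either equal or disjoint.
\begin{itemize}
\item $(Q,K)$ is an \emph{$\eta$-piece} if $|Q|,|K|\le(1+\eta)m$ and each vertex of either side has at most $\eta m$ neighbours outside the other side.
\item $(Q,K)$ is an \emph{$\alpha$-Dirac pair} if $\frac m3\le|Q|,|K|\le2m$ and each vertex of either side is adjacent to at least a $(\frac12+\alpha)$-fraction of the other side.
\end{itemize}
\end{definition}

If $\delta(G)\ge(\frac12+\eps)m$ and $\eta\ll\eps$, then an $\eta$-piece is an $\frac\eps4$-Dirac pair, even after the deletion of any $\frac{\eps m}4$ vertices.

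The first lemma finds the pieces.

\begin{lemma}\label{structure}
Let $\frac1m\ll c\ll\sigma\ll\eta\ll\eps$. Let $\delta(G)\ge(\frac12+\eps)m$, let $T\not\subseteq G$ be a $c$-thin tree with $m$ edges, and let $X\subseteq N(x)$ with $|X|\le5m$. Then there are disjoint $\eta$-pieces, each meeting $X$, that cover all but $\eta m$ vertices of $X$. Every side that meets $X$ contains at least $\sigma m$ vertices of $X$.
\end{lemma}

The second lemma almost fills a piece. We say that a forest with colour classes $B$ and $A$ \emph{fits} $(Q,K)$ \emph{with slack} $\xi$ if either $Q\ne K$, $|B|\le|Q|-\xi m$ and $|A|\le|K|-\xi m$, or $Q=K$ and $|A|+|B|\le|Q|-\xi m$.

\begin{lemma}\label{approx}
Let $\frac1m\ll c\ll\beta\ll\alpha,\xi,\sigma$. Let $(Q,K)$ be an $\alpha$-Dirac pair, and let $T'$ be a tree with at most $m$ edges and root $z$. Suppose that $T'-z$, with colour classes $B$ and $A$, fits $(Q,K)$ with slack $\xi$, and that one of the following holds.
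\begin{enumerate}[(a)]
\item All balls of radius $2$ in $T'$ have at most $cm$ vertices, and $x$ has at least $\sigma m$ neighbours in each side that is to receive a neighbour of $z$.
\item $\Delta(T')\le cm$, and $x$ is adjacent to at least a $(\frac12+\alpha)$-fraction of each such side.
\end{enumerate}
Then $T'$ embeds with $z$ on $x$, with $B$ in $Q$ and with $A$ in $K$.

Moreover, for any vertex $t^*$ of $T'$ there is a set $S\ni z,t^*$ of at most $100/\beta$ vertices, depending only on $T'$, $z$, $t^*$ and $\beta m$, such that every embedding of $T'[S]$ that follows these rules extends to such an embedding of $T'$.
\end{lemma}

The last two lemmas deal with the cases in which there is no slack.

\begin{lemma}\label{spanning}
Let $\frac1m\ll c\ll\eta\ll\eps$ and $\delta(G)\ge(\frac12+\eps)m$. Let $(Q,K)$ be an $\eta$-piece, and let $X\subseteq N(x)$ satisfy $|X|=m$ and $|X\setminus Q|\le\eta m$. Then $G$ contains every tree $T$ with $m$ edges and $\Delta(T)\le cm$.
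\end{lemma}

\begin{lemma}\label{flip}
Let $\frac1m\ll c\ll\sigma\ll\eta\ll\eps$, let $T$ be a $c$-thin tree with $m$ edges, and let $\delta(G)\ge\max\{r(T)+1,(\frac12+\eps)m\}$. If $G$ has an $\eta$-piece with disjoint sides, each containing at least $\sigma m$ neighbours of $x$, then $T\subseteq G$.
\end{lemma}

\subsection{Proving Theorems~\ref{main}, \ref{standard} and~\ref{dirac}}

We begin with an observation:
\begin{equation}\label{two}
\text{Lemma~\ref{structure} yields at most two pieces.}
\end{equation}
Indeed, let $z$ be a centroid of $T$. Merge components of $T-z$ into groups for as long as every group has at most $\frac{m+1}2$ vertices. At most three groups remain. With three pieces, we could put $z$ on $x$ and embed each group greedily in its own piece, since $z$ has at most $cm<\sigma m$ neighbours and pieces have minimum degree at least $\delta(G)-\eta m$.

\begin{proof}[Proof of Theorem~\ref{main}]
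Suppose $T\not\subseteq G$. Let $x$ have maximum degree, and apply Lemma~\ref{structure} to a set $X$ of $m$ of its neighbours. If there is only one piece, then Lemma~\ref{flip} applies when $X$ meets two distinct sides, and Lemma~\ref{spanning} applies otherwise.

So by~\eqref{two} there are two pieces. One of them, say the second, has a side containing at least $\frac m5$ vertices of $X$. Choose $z$ and divide $T-z$ into forests $F_1,F_2$ with $|F_1|=s(T)\le\delta(G)$ and $|F_2|\le\frac m2$. Put $z$ on $x$, and embed all but at most $\eta m$ vertices of $F_1$ greedily in the first piece. As $T-F_2$ has at most $\delta(G)$ edges, we can finish $F_1$ greedily in $G$. At most $\eta m$ vertices of the second piece have now been used, so $F_2$ embeds greedily there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{standard}]
Let $x$ have maximum degree, and apply Lemma~\ref{structure} to a set $X$ of $\min\{\Delta(G),5m\}$ of its neighbours. By~\eqref{two}, we have $|X|<5m$, so $X=N(x)$.

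Remove $\frac{\eps m}{10}$ vertices from each side of each piece. Turn each piece with equal sides into a clique, and each other piece into a complete bipartite graph. Join a new vertex $x'$ to all sides that originally met $X$. The resulting standard graph $G'$ has the required degrees.

Suppose $T\subseteq G'$. If some vertex $z$ of $T$ lies on $x'$, then the part of $T-z$ in each component of $G'-x'$ fits the corresponding piece with slack $\frac\eps{10}$. So Lemma~\ref{approx}(a), applied to each piece, embeds $T$ in $G$. If $x'$ is not used, then $T$ fits a single piece. We place any vertex of $T$ on a vertex of its side, and apply Lemma~\ref{approx}(b) with that vertex in the role of $x$. Either way $T\subseteq G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dirac}]
For (i), apply Lemma~\ref{spanning} with $m=n-1$, with $x$ the universal vertex, and with $Q=K=X=V(G)\setminus\{x\}$.

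For (ii), delete the $C-1$ vertices of largest degree from the tree. The remaining forest has maximum degree at most $2n/C$. Link its components into a tree, raising each degree by at most $2$. If $C$ is large, then (i), with $\frac\eps2$ in place of $\eps$, embeds this tree in the graph obtained from $G$ by deleting $C-1$ universal vertices. Put the deleted vertices of the tree on those.
\end{proof}

\subsection{The bound on $t(T)$}\label{bound}

Let $z$ be a centroid of $T$. A minimal group of components of $T-z$ with at least $\frac m3$ vertices has at most $\frac{2m}3$ vertices, so $s(T)\le\lfloor\frac{2m}3\rfloor$.

For $r(T)$, give weight $1$ to the vertices of the larger colour class and weight $-1$ to the others, and let $w$ be the total weight. Direct each edge towards its side of weight greater than $\frac w2$, if there is one, and let $z$ be a vertex with no outgoing edge. Then all components of $T-z$ have weight at most $\frac w2$. As above, we can merge them into three groups, possibly empty, of weight at most $\frac{w+1}2$ each. Swap the colours in the heaviest group. If $T-z$ had $a$ vertices of weight $-1$, the new classes have sizes at most $\frac{2m-a}3$ and $\frac m2+1$. For a thin tree we have $a\ge3$, and so $r(T)+1\le\lfloor\frac{2m}3\rfloor$.

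\section{The proof of Lemma~\ref{approx}}

We use the degree form of the regularity lemma~\cite{KS}. Given $\eps_1$ and $k$, there is an $M$ with the following property for every $d_1$ and every large $n$-vertex graph whose vertices are partitioned into at most $k$ parts. After discarding at most $\eps_1n$ vertices, and at most $(d_1+\eps_1)n$ edges at each vertex, the parts can be split into a total of at most $M$ independent sets of equal size, called \emph{clusters}, such that each pair of clusters is either empty or $\eps_1$-regular of density at least $d_1$. The nonempty pairs are the edges of the \emph{reduced graph}. A cluster $C$ is \emph{good} for a vertex $v$ if $v$ has at least $d_1|C|/2$ neighbours in $C$.

We cut the tree in the usual way (compare~\cite{LKS}).

\begin{lemma}\label{seeds}
Let $\beta\le\frac12$, and let $z,t^*$ be vertices of a tree $T'$ with at most $m$ edges. There is a set $S\ni z,t^*$ of at most $100/\beta$ vertices, called \emph{seeds}, such that each component of $T'-S$, called a \emph{shrub}, has at most $\beta m$ vertices and at most two neighbours in $S$. If it has two, they are at distance at least $12$.
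\end{lemma}

\begin{proof}
Repeatedly put into $S$ a lowest vertex whose subtree has more than $\beta m$ vertices, and cut off that subtree. Add $z$, $t^*$ and the branch vertices of the smallest subtree containing $S$. Finally, whenever a component joins two seeds at distance less than $12$, add the path between them.
\end{proof}

The next lemma will also be used in Section~\ref{sec:structure}. The distribution $\mu$ plays the role of the skew-matchings in~\cite{DPRS}.

\begin{lemma}\label{embed}
Let $\frac1m\ll c\ll\beta\ll\frac1M,\eps_1$ and $\eps_1\ll d_1\ll\theta$, and let $\rho\le3$. Consider a reduced graph on at most $M$ clusters, each of size at least $m/M$. Let $T'$ and $S$ be as in Lemma~\ref{seeds}, where all balls of radius $\rho$ in $T'$ have at most $cm$ vertices. Let $T'-S$ have colour classes $A$ and $B$, and let $T'[S]$ be embedded already. Suppose there is a probability distribution $\mu$ on ordered edges $(Y_A,Y_B)$ of the reduced graph with the following two properties.
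\begin{enumerate}[(i)]
\item $|A|\,\mu(Y_A=C)+|B|\,\mu(Y_B=C)\le(1-\theta)|C|$ for every cluster $C$.
\item For every shrub, every seed $v$ adjacent to it, and every $(Y_A,Y_B)$ in the support of $\mu$, there is a walk $C_1,\dots,C_{\rho+1}$ such that $C_1$ is good for the image of $v$. The walk ends in $Y_A$ if the colouring of the shrub gives distance $\rho+1$ from $v$ the colour $A$, and in $Y_B$ otherwise.
\end{enumerate}
Then the embedding extends to $T'$. The vertices at distance more than $\rho$ from the seeds adjacent to their shrub go to $Y_A$ or $Y_B$ according to their colour, and the others follow the walks.
\end{lemma}

\begin{proof}
Reserve a random $\frac\theta4$-fraction of each cluster. By Chernoff's bound we may assume that each seed has at least $\theta d_1|C|/10$ reserved neighbours in each cluster $C$ that is good for it.

Assign an edge $(Y_A,Y_B)$ to each shrub, independently according to $\mu$. Shrubs have at most $\beta m$ vertices. So by Hoeffding's inequality and (i), we may assume that each cluster $C$ is assigned at most $(1-\frac{3\theta}4)|C|$ vertices.

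We embed the shrubs one at a time. Each vertex $u$ of the current shrub receives a target set of unused vertices, as follows.
\begin{itemize}
\item If $u$ has distance $i\le\rho$ from an adjacent seed $v$, its target is the reserved part of the cluster $C_i$ from (ii). For $i=1$ we keep only the neighbours of the image of $v$.
\item Otherwise its target is the unreserved part of $Y_A$ or $Y_B$.
\end{itemize}
This is consistent, since two seeds adjacent to one shrub are far apart. At most $100cm/\beta$ reserved vertices are ever used, so every target contains at least a $\frac{\theta d_1}{20}$-fraction of its cluster. Adjacent vertices have their targets in adjacent clusters, and the children of a vertex have at most three different targets.

Embed the shrub from the top down. Place each vertex on an unused neighbour of its parent's image that lies in its target and is adjacent to at least a $\frac{d_1}2$-fraction of each of its children's targets. By regularity, the last requirement excludes at most a $3\eps_1$-fraction of the cluster, so this is always possible.
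\end{proof}

\begin{proof}[Proof of Lemma~\ref{approx}]
Take $S$ from Lemma~\ref{seeds}. It can be embedded greedily according to the rules. Fix any such embedding, and regularise the graph formed by the edges between $Q$ and $K$, respecting the sides, with $\eps_1\ll d_1\ll\alpha,\xi,\sigma$.

Each cluster of either side is adjacent to more than half of the clusters of the other side. Hence a nonempty set of at most half of the clusters of one side has more than half of the other side as neighbours, and a larger set has all of them. By the max-flow min-cut theorem, there is a distribution $\mu$ on edges $(Y_A,Y_B)$ with $Y_A$ uniform in $K$ and $Y_B$ uniform in $Q$. It satisfies (i) of Lemma~\ref{embed} with $\theta=\frac\xi4$.

For a seed placed in one side, more than half of the clusters of the other side are good. So one of these is adjacent to any given cluster of the seed's own side. In case (b) the same argument applies to $x$, which gives (ii) with $\rho=1$.

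In case (a), there is a good cluster for $x$ in each relevant side, and any two clusters of one side have a common neighbour. This gives (ii) with $\rho=2$. All these walks alternate between the sides, so Lemma~\ref{embed} finishes the proof.
\end{proof}

\section{The proof of Lemma~\ref{structure}}\label{sec:structure}

\subsection{The graph is dense around $x$}

\begin{lemma}\label{local}
For all $\eps,\gamma>0$ there are $C,c>0$ and $m_0$ such that the following holds for $m\ge m_0$. Let $\delta(G)\ge(\frac12+\eps)m$, let $T\not\subseteq G$ be a tree with $m$ edges and $\Delta(T)\le cm$, and let $X\subseteq N(x)$ with $|X|\le5m$. Then there are sets $X=W_0\subseteq W_1\subseteq\dots\subseteq W_{10}$ with $|W_{10}|\le Cm$, and a set $E$ with $|E|\le\gamma m$, such that for all $j<10$,
\begin{enumerate}[(i)]
\item each vertex of $W_j\setminus E$ has at most $\gamma m$ neighbours outside $W_{j+1}$; and
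\item each vertex outside $W_{j+1}$ has at most $\gamma m$ neighbours in $W_j$.
\end{enumerate}
\end{lemma}

The layers in the proof go back to~\cite[Section 3]{HRSW}. The use of vertices whose neighbours avoid any small set is related to the avoiding sets of~\cite{LKS}.

\begin{proof}
Suppose not. Then there is a sequence of instances with $m\to\infty$ and $\Delta(T)=o(m)$, in which the least admissible $C$ tends to infinity. Fix a non-principal ultrafilter on the indices. From now on every object is a sequence, and all statements and limits are understood along the ultrafilter.

A set is \emph{bounded} if it has size $O(m)$. A statement about all bounded sets holds uniformly over the sets of size at most $C'm$, for any fixed $C'$, since we may apply it to the worst such set at each index.

Write $d:=\frac12+\eps$. Let $g$ be the supremum of $0$ and all $g'$ for which there is a bounded set $U$ such that the set of vertices with at least $g'm$ neighbours in $U$ is unbounded.

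Suppose $0<\xi<g$. Take a bounded set $U$ and an unbounded set $B$, disjoint from $U$, whose vertices have at least $(g-\frac\xi2)m$ neighbours in $U$. In the bipartite graph between them, repeatedly delete vertices of $B$ of degree less than $(g-\xi)m$, and vertices of $U$ of degree less than $\xi m|B|/(2|U|)$, where the sizes are the original ones. Not all edges disappear, so
\begin{equation}\label{bip}
\begin{minipage}{0.85\textwidth}
there is a bipartite subgraph with sides $U$ and $B$, where $U$ is bounded, all degrees in $B$ are at least $(g-\xi)m$, and the minimum degree in $U$ is not $O(m)$.
\end{minipage}
\end{equation}
If $g>\frac12$, such a subgraph contains $T$ greedily, with the smaller colour class in $U$. Hence $g\le\frac12$.

\begin{claim}\label{fresh}
For every $\xi>0$ and every bounded set $U$ there is a bounded set $\overline U\supseteq U$ with the following property. If $F$ is a rooted forest with at most $(d-g-\xi)m$ vertices, then every injection of its roots into $V(G)\setminus\overline U$ extends to an embedding of $F$ in $G-U$.
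\end{claim}

\begin{proof}
Let $\kappa:=\frac\eps3$. Call a set \emph{closed} if each vertex outside it has at least $\kappa m$ neighbours outside it.

Every bounded set $L$ lies in a bounded closed set. To see this, add violating vertices one at a time, and let $P$ be the set of added vertices. The edges inside $P$ and the edges from $P$ to the final complement number at most $\kappa m|P|$ in total. So $e(P,L)\ge(d-2\kappa)m|P|=(\frac12+\kappa)m|P|$. As $L$ is bounded, a positive fraction of $P$ has at least $(\frac12+\frac\kappa2)m$ neighbours in $L$. Since $g\le\frac12$, the set $P$ is bounded.

Let $J:=\lceil6/\kappa\rceil+2$ and $\xi'\ll\xi,\kappa$. We define bounded sets $U=L_0\subseteq\dots\subseteq L_J$. Given $L_j$, choose a constant $C_j$ such that for every constant $C'$, at most $\xi'm$ vertices of $L_j$ have degree in $(C_jm,C'm]$. This is possible by monotonicity. Let $L_j^-$ consist of the vertices of $L_j$ of degree at most $C_jm$. Let $L_{j+1}\supseteq L_j$ be a bounded closed set that contains
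\begin{itemize}
\item all vertices with more than $(g+\frac\xi2)m$ neighbours in $L_j$; and
\item all vertices with more than $\xi'm$ neighbours in $L_j^-$.
\end{itemize}
The first of these sets is bounded by the definition of $g$, and the second by counting edges. We set $\overline U:=L_J$.

The \emph{level} of a vertex is the least $j$ such that it lies in $L_j$, and is $J+1$ if there is no such $j$. A vertex is \emph{huge} if its degree exceeds $|L_J|+2m$.

At any moment of the embedding, call a vertex of level $j\le J$ \emph{bad} if it is not huge, and it either lies outside $L_j^-$ or has at least $\frac{\kappa m}4$ used neighbours of level at least $j+2$. Each used vertex of level at least $j+2$ has at most $\xi'm$ neighbours in $L_j^-$. So there are at most $(1+\frac4\kappa)\xi'm$ bad vertices on each level, and at most $\min\{\frac\xi2,\frac\kappa4\}m$ in total.

We embed $F$ from the top down. Each vertex goes to an unused neighbour of its parent's image that is not bad and, subject to this, has the highest level. If the parent's image has level $j\ge2$, it has at least $(d-g-\frac\xi2)m$ neighbours outside $L_{j-2}$. So the child gets level at least $j-1$. If the parent's image is huge, the child gets level $J+1$.

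It suffices to show that level $1$ is never reached. Suppose it is, and consider the path from a root to the first vertex placed there. For each $j=2,\dots,J$, the image $v_j$ of some vertex on this path has level $j$, while the image of the next vertex has level $j-1$, and these steps occur in order of decreasing $j$. The vertex $v_j$ is not huge, and it was not bad when it was chosen.

Since $L_{j-1}$ is closed, $v_j$ has at least $\kappa m$ neighbours of level at least $j$. All of them were used or bad when the next vertex on the path was embedded. Therefore at least $\frac{\kappa m}2$ of them are used vertices that either have level $j$ or $j+1$, or were used after $v_j$ and before the next vertex on the path. A used vertex is counted for at most two values of $j$ in the first way, and for at most one in the second. So $(J-1)\frac{\kappa m}2\le3m$, a contradiction.
\end{proof}

\begin{claim}\label{gzero}
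$g=0$.
\end{claim}

\begin{proof}
Suppose $g>0$. Let $\xi\ll g,\eps$, let $\pi:=d-g-\xi>0$, and take $U$ and $B$ from~\eqref{bip}.

Root $T$ at a centroid $z$. Let $T_0$ be the subtree formed by $z$ and the vertices whose subtrees have more than $\pi m$ vertices. Then $T_0$ has $O(1)$ leaves, and $|T_0|\le\max\{0,1-2\pi\}m+O(1)$. Indeed, either $T_0$ has two leaves other than $z$, or $T_0-z$ is empty or a path in a single component of $T-z$. The colour classes of a tree differ in size by at most its number of leaves. As $\frac12-\pi=g-\eps+\xi$, each class of $T_0$ has at most $(g-2\xi)m$ vertices.

We embed $T$ from the top down, with $z$ in $U$ and with $T_0$ in the subgraph~\eqref{bip}. Call a vertex \emph{fresh} if it lies outside $\overline{U'}$, where $U'$ consists of $U$ and all vertices used so far. Every vertex of $U$ always has a fresh neighbour in $B$. So by Claim~\ref{fresh}, any subtree with at most $\pi m$ vertices whose parent lies in $U$ can be embedded without using $U$. This applies to all components of $T-T_0$ that hang from vertices placed in $U$.

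Now let $v\in V(T_0)$ be a vertex that is to go to $B$. We place it on a fresh vertex. If $v$ and the components of $T-T_0$ hanging from it have at most $\pi m$ vertices in total, we embed them at once by Claim~\ref{fresh}. Otherwise we put the roots of these components in $U$, and treat the subtrees below them as before. The latter happens for $O(1)$ vertices $v$, and so costs $o(m)$ vertices of $U$.

Fewer than $(g-\xi)m$ vertices of $U$ are ever used. So we never get stuck, and $T\subseteq G$, a contradiction.
\end{proof}

Call a bounded set $A$ \emph{tame} if for every $\gamma'>0$ there is a bounded set $A'$ such that all but $\gamma'm$ vertices of $A$ have at most $\gamma'm$ neighbours outside $A'$.

\begin{claim}\label{tame}
Every bounded subset $A$ of the neighbourhood of a vertex $u$ is tame.
\end{claim}

\begin{proof}
Suppose this fails for some $\gamma'$. Put a centroid $z$ of $T$ on $u$, and embed the $o(m)$ components of $T-z$ one at a time. Let $U$ consist of $A$ and the vertices used so far, and apply Claim~\ref{fresh} with $\xi=\frac\eps2$. More than $\gamma'm$ vertices of $A$ have more than $\gamma'm$ neighbours outside $\overline U$. Put the root of the next component on an unused one of these, and put its children outside $\overline U$. As $g=0$, Claim~\ref{fresh} embeds the rest of the component in $G-U$. Only the roots use vertices of $A$, so we obtain $T\subseteq G$, a contradiction.
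\end{proof}

In particular, $W_0=X$ is tame. Suppose $W_j$ is tame, and let $A'$ witness this for $\gamma'=\frac\gamma{40}$. Choose $0<\theta\le\gamma$ with $\theta|A'|\le\gamma'^2m$. Let $W_{j+1}$ consist of $W_j$ and all vertices with at least $\theta m$ neighbours in $W_j$. This set is bounded by Claim~\ref{gzero}, and (ii) holds. There are at most $\gamma'^2m^2$ edges from $W_j$ to $A'\setminus W_{j+1}$. So all but $\frac{\gamma m}{20}$ vertices of $W_j$ have at most $\gamma m$ neighbours outside $W_{j+1}$, and we put the exceptions into $E$.

Finally, $W_{j+1}$ is tame. Indeed, the neighbourhoods of $O(1)$ random vertices of $W_j$ cover all but an arbitrarily small fraction of $W_{j+1}\setminus W_j$, and Claim~\ref{tame} applies to each of them. After ten steps we have the required sets with $W_{10}$ bounded, contrary to the choice of the sequence.
\end{proof}

\subsection{Finding the pieces}

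\begin{proof}[Proof of Lemma~\ref{structure}]
Apply Lemma~\ref{local} with $\gamma\ll\eta$. From $G[W_{10}]$ delete $E\cup\{x\}$ and, for each $j<10$, all edges between $W_j$ and the complement of $W_{j+1}$. Regularise what remains with $\eps_1\ll d_1\ll\gamma/C$, respecting the sets $W_j$. Let $\sigma m$ be a lower bound on the size of the clusters.

Every remaining vertex of $W_9$ has lost at most $20\gamma m$ of its edges in $G$. All clusters at distance at most $9$ from a cluster of $X$ lie in $W_9$. So the neighbours of each such cluster contain at least $(\frac12+\frac\eps2)m$ vertices in total. For a cluster $k$, let $N^2(k)$ be the set of clusters that have a common neighbour with $k$, including $k$ itself.

\begin{claim}\label{rich}
Let $w$ be a cluster at distance at most $4$ from a cluster of $X$, and let $k_1,k_2$ be neighbours of $w$, possibly equal. Then the clusters in $\mathcal Y:=N^2(k_1)\cup N^2(k_2)$ contain at most $(1+\eta)m$ vertices.
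\end{claim}

\begin{proof}
Suppose not. Let $A$ and $B$ be the colour classes of $T$, with $|A|\le|B|$. We want a distribution $\mu$ on ordered edges $(Y_A,Y_B)$ with $Y_B\in\mathcal Y$ that satisfies (i) of Lemma~\ref{embed} with $\theta=\frac\eta2$. By the minimax theorem, it suffices to find, for any nonnegative prices $p(C)$ on the clusters, one such edge with
\begin{equation}\label{price}
|A|\,p(Y_A)+|B|\,p(Y_B)\le(1-\tfrac\eta2)\sum_C|C|\,p(C).
\end{equation}

Let $Y_B$ be the cheapest cluster of $\mathcal Y$, with price $p_0$. Let $Y_A$ be the cheapest neighbour of $Y_B$, and set $p_1:=\max\{0,p(Y_A)-p_0\}$. The left side of~\eqref{price} is at most $(m+1)p_0+\frac{m+1}2p_1$. The sum on the right side is at least $(1+\eta)mp_0+(\frac12+\frac\eps2)mp_1$. So~\eqref{price} holds.

Choose seeds by Lemma~\ref{seeds}. By regularity, we can embed those of $A$ in $w$, on vertices for which $k_1$ and $k_2$ are good, and those of $B$ in $k_1$, on vertices for which $w$ is good. For each edge in the support of $\mu$ there is a walk $k_i,u,Y_B$ with $i\in\{1,2\}$. The walk $k_i,u,Y_B,Y_A$ serves the seeds in $A$, and the walk $w,k_i,u,Y_B$ serves the seeds in $B$. As $T$ is thin, Lemma~\ref{embed} with $\rho=3$ gives $T\subseteq G$, a contradiction.
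\end{proof}

Let $w$ be as in the claim. Then
\begin{equation}\label{trans}
\text{any two clusters $u,v\in N^2(w)$ have a common neighbour.}
\end{equation}
Indeed, let $k_1$ be a common neighbour of $u$ and $w$, and let $k_2$ be one of $v$ and $w$. The neighbourhoods of $u$ and $v$ lie in $N^2(k_1)\cup N^2(k_2)$. If they were disjoint, they would contain at least $(1+\eps)m$ vertices.

Now let $y$ be a cluster of $X$, and let $k$ be a neighbour of $y$. By~\eqref{trans}, having a common neighbour is an equivalence relation on $N^2(y)\cup N^2(k)$, and $N^2(y)$ and $N^2(k)$ are entire classes of it. So they are equal or disjoint, and all neighbours of a cluster in either of them lie in the other. Hence they make up a component of the reduced graph.

By Claim~\ref{rich}, each of the two classes contains at most $(1+\eta)m$ vertices. So their vertex sets form an $\eta$-piece. These pieces cover all clusters of $X$, and a side that meets $X$ contains a whole cluster of $X$.
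\end{proof}

\section{The proof of Lemma~\ref{spanning}}

Choose $\gamma$ with $\eta\ll\gamma\ll\eps$. Note that $x$ is adjacent to all but $2\eta m$ vertices of $Q$. Define
$$Y:=Q\cup\big\{v\ne x:\ v\text{ has at least }|K|-(\tfrac12+\tfrac\eps2)m\text{ neighbours in }K\big\}.$$
Since $|K|\ge(\frac12+\eps-\eta)m$, counting the edges that leave $K$ gives $|Y\setminus Q|\le5\eta m/\eps$. If $K\ne Q$, then $Y\cap K=\emptyset$. Moreover,
\begin{equation}\label{common}
\text{any $y\in Y$ and $q\in Q$ have at least $\tfrac{\eps m}3$ common neighbours in $K$,}
\end{equation}
and any two vertices of $K\cup\{x\}$ have at least $\frac{\eps m}3$ common neighbours in $Q$.

\subsection{Filling $Y$}

We use a switching absorber, in the manner of~\cite{BHKMPP}. It fills all of $Y$ apart from a few vertices. As in~\cite{RS2}, these are paid for by the leaves of a vertex placed on $x$.

\begin{claim}\label{fill}
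Let $T'$ be a tree with root $z$, with between $\frac m2$ and $m$ edges, and with $\Delta(T')\le cm$. Let $B'$ be the set of all vertices of $T'-z$ if $K=Q$. If $K\ne Q$, let $B'$ be the set of vertices at odd distance from $z$, and assume that $T'$ has at most $3\eta m$ other vertices. Suppose that $1\le\lambda\le cm$, that no vertex of $T'-z$ is adjacent to more than $\lambda$ leaves from $B'$, and that $|B'|\le|Y|-\frac\lambda2$. Then $T'$ embeds in $G$ with $z$ on $x$, with $B'$ in $Y$, and with all other vertices in $K$.
\end{claim}

\begin{proof}
Let $t^*$ be a lowest vertex whose subtree has more than $\gamma m$ vertices. Let $T^*$ be a union of subtrees rooted at children of $t^*$, with $\gamma m\le|T^*|\le2\gamma m$. Choose a set $Z\subseteq V(T^*)\cap B'$ of $\gamma^2m$ vertices by successively deleting leaves. If $K\ne Q$, we take only leaves of $T'$. This is possible because, in that case, all but $6\eta m$ vertices of $T'$ are leaves in $B'$.

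Next we choose a set $\mathcal A\subseteq B'$ of $\frac{\gamma m}{40}$ \emph{absorbers} in $T^*-Z$, none of them adjacent to $Z$ or to $t^*$. If $T^*$ has at least $\frac{\gamma m}{20}$ leaves in $B'$, the absorbers are such leaves. Otherwise $K=Q$, and $T^*$ contains at least $\frac{\gamma m}5$ disjoint paths of three vertices of degree $2$. Then the absorbers are the middle vertices of some of these paths that avoid $Z$.

Let $S$ be the set given by Lemma~\ref{approx} for the tree $T'-T^*$ and the vertex $t^*$, with $\alpha=\frac\eps4$ and $\xi=\frac{\gamma^2}2$. Embed $T'[S]$ greedily, with $z$ on $x$. Then embed $T^*-Z$ from the top down, placing each vertex on a uniformly random unused neighbour of its parent's image, in $Q$ or $K$ as appropriate. The three vertices of each chosen path are embedded consecutively, and absorbers that are leaves are embedded last.

For $v\in K\cup\{x\}$ and $y\in Y$, say that an absorber \emph{serves} $(v,y)$ if its image is adjacent to $v$ and the images of its neighbours are adjacent to $y$. Call $y$ \emph{poor} if, for some $v$, at most $\gamma^2m$ absorbers serve $(v,y)$. By~\eqref{common} and the sentence after it, each single required adjacency holds with probability at least $\frac\eps{10}$, conditioned on the past. We claim that with positive probability,
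\begin{equation}\label{poor}
\text{fewer than $\tfrac\lambda2$ vertices of $Y$ are poor.}
\end{equation}

If the absorbers are middle vertices, each serves a given pair with conditional probability at least $(\frac\eps{10})^3$. By Azuma's inequality and a union bound, with high probability no vertex is poor.

Suppose the absorbers are leaves. Each parent has at most $\lambda$ of them. By Azuma's inequality, the probability that fewer than $\frac\eps{20}|\mathcal A|$ absorbers have their parent placed in $N(y)$ is at most $\exp(-\eps^2|\mathcal A|/(800\lambda))$. Since $m/\lambda\ge1/c$, the expected number of such $y$ is less than $\frac\lambda{10}$. So with probability at least $\frac45$ there are fewer than $\frac\lambda2$ of them. When the leaves are then embedded, with high probability every pair $(v,y)$ with any other $y$ is served by at least $(\frac\eps{20})^2|\mathcal A|>\gamma^2m$ absorbers. This proves~\eqref{poor}.

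Fix such an embedding, and delete the image of $T^*-Z$ from $(Q,K)$. What remains is an $\frac\eps4$-Dirac pair. As $|B'\setminus Z|\le|Y|-\gamma^2m\le|Q|-\frac{\gamma^2m}2$, the forest $T'-T^*-z$ fits it with slack $\frac{\gamma^2}2$. So Lemma~\ref{approx}(b) extends our embedding to $T'-Z$.

It remains to insert the vertices of $Z$, parents first. Let $u$ be the next one, and let $v$ be the image of its parent. More than $\frac\lambda2$ vertices of $Y$ are unused, so one of them, $y$, is not poor. Choose an absorber that serves $(v,y)$ and has not been moved yet. Move it to $y$, and put $u$ in its old place. No neighbour of an absorber is ever moved, so this can be repeated $\gamma^2m$ times.
\end{proof}

\subsection{Embedding $T$}

\paragraph{Embedding $T$ if $K=Q$.}
Let $\lambda$ be the largest number of leaves adjacent to a vertex of $T$, and set $h:=m-|Y|\le\eta m$.

If $\lambda\ge2h$, let $z$ be a vertex with $\lambda$ leaves. We have $m-\lambda\le|Y|-\frac\lambda2$, so Claim~\ref{fill} embeds $T$ without these leaves. The leaves then go to unused vertices of $X$.

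Otherwise $h>0$, and at least $h$ vertices of $X$ lie outside $Y$. By the definition of $Y$, the graph $G-Y-x$ has minimum degree at least $\eps m$. Root $T$ anywhere, and let $z$ be a lowest vertex whose subtree has more than $\frac{\eps m}4$ vertices. Select subtrees rooted at children of $z$, each with at least two vertices, until their union $F$ has at least $2h$ vertices. This takes at most $h$ subtrees, and $|F|\le\frac{\eps m}4+2h$. Put $z$ on $x$, and embed $F$ greedily in $G-Y-x$, with its roots in $X$. As $m-2h\le|Y|-\frac\lambda2$, Claim~\ref{fill} embeds the rest.

\paragraph{Embedding $T$ if $K\neq Q$ and $Y$ is large.}
Let $A$ and $B$ be the colour classes of $T$, where $a:=|A|\le|B|$. If $a>3\eta m$, we put any vertex of $A$ on $x$ and apply Lemma~\ref{approx}(b) with slack $\eta$. So assume $a\le3\eta m$.

Suppose $|Y|>m-a$. Let $z\in A$ be adjacent to the largest number $\lambda$ of leaves among the vertices of $A$. Without these leaves, $B$ has $m+1-a-\lambda\le|Y|-\lambda$ vertices. So we apply Claim~\ref{fill}, and again put the leaves of $z$ on unused vertices of $X$.

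\paragraph{Embedding $T$ if $K\neq Q$ and $Y$ is small.}
Now $|Y|\le m-a$, so at least $a$ vertices of $X$ lie outside $Y$. Let $K^+$ consist of $K$ and all vertices with at least $\frac{\eps m}{10}$ neighbours in $Q$. Then $x\in K^+$, and $|K^+\setminus K|\le20\eta m/\eps$. Consequently,
\begin{itemize}
\item each vertex outside $Y\cup\{x\}$ has at least $(1+\eps)m-|K|\ge\frac{\eps m}2$ neighbours outside $K^+$; and
\item each vertex outside $K^+$ has at least $(\frac12+\frac\eps2)m$ neighbours outside $Y\cup\{x\}$.
\end{itemize}

We choose a vertex $z$ and a union $F$ of components of $T-z$. Let $z_0$ be a centroid.
\begin{enumerate}[(1)]
\item If $z_0\in A$, let $z:=z_0$. If $z_0\in B$ and some component of $T-z_0$ has at least $\frac{\eps m}{10}$ vertices, let $z\in A$ be the root of that component. In both cases we can take for $F$ a union of components of $T-z$, each with at least two vertices, such that $\frac{\eps m}{20}\le|F|\le\frac m2+1$.
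\item Otherwise let $z:=z_0\in B$. All components of $T-z$ are small, so we can take $F$ with $\frac{\eps m}{10}\le|F|-(m-|K|)\le\frac{\eps m}5$.
\end{enumerate}
Every component of $F$ meets $A$, so there are at most $a$ of them. We put $z$ on $x$ and the roots of $F$ in $X\setminus Y$. The vertices of $F$ at odd distance from $z$ will go outside $Y\cup\{x\}$, and those at even distance will go outside $K^+$.

First embed in this way all of $F$ except its leaves in $B$. These are at most $2a$ vertices, so this can be done greedily.

Next embed $T-F$ in the unused part of the piece by Lemma~\ref{approx}(b), with slack $\frac\eps{40}$. In case (1) the class $B$ goes to $Q$, and in case (2) it goes to $K$.

Finally embed the remaining leaves of $F$. In case (1) at most $|F|+a<(\frac12+\frac\eps2)m$ vertices outside $Y\cup\{x\}$ are ever used. In case (2) at most $|F|+a<(1+\eps)m-|K|$ vertices outside $K^+$ are ever used. So this too can be done greedily, which finishes the proof of Lemma~\ref{spanning}.\qed

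\section{The proof of Lemma~\ref{flip}}

Let $V_1$ and $V_2$ be the sides of the piece, and choose $\xi$ with $\eta\ll\xi\ll\eps$. Write $r:=r(T)$. Choose $z$ and colour classes $B,A$ of $T-z$ with $|B|=r\ge|A|$.

Both sides have at least $\delta(G)-\eta m$ vertices, and $|A|\le\frac m2$. So if one side has at least $r+\xi m$ vertices, Lemma~\ref{approx}(a) embeds $T$. We may therefore assume that both sides are smaller. Then
\begin{equation}\label{complete}
\text{each vertex of either side misses at most $2\xi m$ vertices of the other,}
\end{equation}
and $r\ge(\frac12+\frac\eps2)m$. Our plan is to embed $B$ in $V_1$ and $A$ in $V_2$, but to move just enough leaves out of $V_1$ for the last leaves to fit.

\paragraph{Choosing the leaves.}
Root $T$ at $z$. Each vertex of $B$ that is not a leaf has a child in $A$. So $B$ contains at least $|B|-|A|\ge\eps m$ leaves. As $T$ is thin, there are disjoint sets $L^+,L^-\subseteq A\setminus N(z)$, each consisting of parents of leaves, and each adjacent to between $\frac{\eps m}{1000}$ and $\frac{\eps m}{500}$ leaves in total.

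\paragraph{Preparing $G$.}
Let $V_1^+$ consist of $V_1$ and all vertices outside $V_2\cup\{x\}$ with at least $\xi m$ neighbours in $V_2$. Set $O:=V(G)\setminus(V_1^+\cup\{x\})$. Then $V_2\subseteq O$, and
\begin{equation}\label{few}
\text{each vertex of $O$ has at most $\xi m$ neighbours in $V_2$.}
\end{equation}
Let $h\le\eta m$ be a median of the numbers $|N(v)\cap O|$, for $v\in V_2$. Let $P^+$ be the set of vertices of $V_2$ for which this number is at least $h$, and let $P^-$ be the set for which it is at most $h$. Both sets have at least $\frac m4$ vertices. For each $v\in P^+$, mark $h$ edges from $v$ to $O$.

Let $R_0$ contain each vertex of $V_2$ independently with probability $\frac\eps{10}$, and set $O_0:=R_0\cup(O\setminus V_2)$. An edge marked for $v$ leads from $v\notin R_0$ into $O_0$ with probability at least $\frac\eps{11}$. So with probability bounded away from zero, at least $\frac\eps{20}h|P^+|$ marked edges do so. With high probability, $|R_0|\le\frac{\eps m}5$ and $x$ has at least $\frac{\sigma m}2$ neighbours in $V_2\setminus R_0$. Fix $R_0$ with all these properties. Then at least $\frac{\eps m}{160}$ vertices of $P^+\setminus R_0$ have at least $\frac{\eps h}{40}$ neighbours in $O_0$.

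Put $z$ on $x$, and put its neighbours in $V_1$ or $V_2\setminus R_0$ according to their colour. Choose a set $R^+$ of $\frac{\eps m}{200}$ unused vertices of $P^+\setminus R_0$, each with at least $\frac{\eps h}{40}$ neighbours in $O_0$. Choose a set $R^-$ of $\frac{\eps m}{200}$ unused vertices of $P^-\setminus(R_0\cup R^+)$.

\paragraph{Embedding all but the leaves of $L^-$.}
We proceed from the top down. The vertices of $L^+$ go to $R^+$, those of $L^-$ go to $R^-$, and all other vertices of $A$ go to $V_2\setminus(R_0\cup R^+\cup R^-)$. The vertices of $B$ go to $V_1$, except for $h$ leaves of $L^+$, which go to $O_0$. Each of these sets has far more than $2\xi m$ vertices to spare. For $V_1$ this holds because the leaves of $L^-$ are postponed. So by~\eqref{complete}, we only need to explain how the $h$ leaves are placed.

Suppose we are about to embed a vertex of $L^+$, and fewer than $h$ leaves lie in $O_0$. By~\eqref{few}, at most $80\xi m/\eps$ vertices of $R^+$ are adjacent to $\frac{\eps h}{80}$ or more of these leaves' images. We avoid those vertices. The image we choose then has more than $\frac{\eps h}{80}$ unused neighbours in $O_0$. We put as many of its leaves there as we can, stopping if the total reaches $h$.

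Before the total reaches $h$, at most $80/\eps$ vertices of $L^+$ fail to place all their leaves in $O_0$, and these have at most $80cm/\eps$ leaves. Since $L^+$ has at least $\frac{\eps m}{1000}$ leaves and $h\le\eta m$, the total does reach $h$.

\paragraph{Finishing the embedding.}
Each vertex of $L^-$ lies in $P^-$. So its image has at least $\delta(G)-1-h\ge r-h$ neighbours in $V_1^+$. The set $V_1^+$ receives only vertices of $B$, and exactly $r-h$ of them in total. Hence the leaves of $L^-$ can be embedded greedily in $V_1^+$. This finishes the proof of Lemma~\ref{flip}.\qed

\end{document}
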